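\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On Synchronization of Weakly Pulse-Coupled Oscillators on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study identical integrate-and-fire oscillators that exchange excitatory pulses along the edges of a finite connected graph. Simulations suggest that a concave charging curve, which synchronizes a globally coupled population, also synchronizes a lattice. For analytic curves we determine exactly when this holds on all graphs at weak coupling: the curve must reach the threshold with zero slope. In that case every connected graph, square lattices included, synchronizes in finite time from almost every initial condition once the coupling is small enough. Otherwise some graph fails at all small couplings. We also prove that any given graph is synchronized by weakly coupled Peskin oscillators with a large enough leak.
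\end{abstract}

\maketitle

Units that charge up to a threshold, fire, and thereby excite one another provide a standard description of cardiac pacemakers, fireflies and stick-slip faults \cite{Peskin,MS,FF}. The basic rigorous result is due to Mirollo and Strogatz (MS) \cite{MS}. They proved that identical units with a concave charging curve and all-to-all coupling end up firing in unison for almost every initial condition, and they conjectured the same for any connected network. Their proof rests on absorption: units that fire together receive the same pulses afterwards and never separate.

On a lattice absorption fails, since the members of a cluster have different neighbors and can be torn apart. Nevertheless, Corral, P\'erez, D\'{\i}az-Guilera, and Arenas (CPDA) \cite{CPDA} found complete synchrony in simulations of square lattices under the mean-field condition, provided that units do not respond at the reset point. Vilar and Corral proved this for a directed ring, where each unit has a single input \cite{VC}. The published theorems that we know for richer graphs concern other couplings, such as responses that delay as well as advance the phase \cite{NWD,PC,GW}, inhibition on trees \cite{Lyu}, or randomly emitted pulses \cite{KKBT}. Closest in spirit to the present work is a result of Mallada and Tang \cite{MT}. They showed that $N$ phase oscillators with a smooth odd coupling function synchronize on every connected graph if that function rises only within $\pi/(N-1)$ of the origin. Their proof uses a gradient structure that is not available for excitatory pulses. Our goal is to treat the model of CPDA itself, with clusters that can break, on an arbitrary graph.

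Let us consider $N\ge2$ units on the sites of a connected undirected graph. Each has an energy $0\le E<1$ driven by $dE/dt=f(E)$, and a phase $\phi=\int_0^E dE'/f(E')$. The free period is the unit of time. A unit that reaches $E=1$ fires, is reset to zero, and sends a pulse to each neighbor. A pulse takes the energy from $E$ to the value $E^+$ given by $\int_E^{E^+}dE'/\bar\varepsilon(E')=1$, where $\bar\varepsilon$ is the response curve. Neighbors brought to the threshold fire in the same instantaneous avalanche. A unit that has fired ignores the remaining pulses of that avalanche, so the order of the firings is immaterial. The condition of CPDA reads
\begin{equation}
\frac{f}{\bar\varepsilon}>0,\qquad
\frac{f'}{f}<\frac{\bar\varepsilon'}{\bar\varepsilon}.
\label{cpda}
\end{equation}
Following \cite{CPDA}, we introduce the variable $\varepsilon\int_0^E dE'/\bar\varepsilon(E')$, with the constant $\varepsilon$ chosen to make it equal to 1 at the threshold. Every pulse raises it by $\varepsilon$. As a function of the phase it defines the charging curve $F(\phi)$, with $F(0)=0$, $F(1)=1$ and $F'=\varepsilon f/\bar\varepsilon$. Then (\ref{cpda}) says that $F$ is increasing and concave, and weak coupling means $\varepsilon\to0$ at fixed $F$. We say that a graph \emph{synchronizes} if, for Lebesgue-almost every initial condition, some avalanche includes all the sites. From then on they fire together forever.

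\emph{Theorem 1.} Let $F$ be real analytic on $[0,1]$, with $F'>0$ and $F''<0$ on $(0,1)$.

(a) If $F'(1)=0$, then for each $N$ there is $\varepsilon_N>0$ such that every connected graph with $N$ sites synchronizes for all $0<\varepsilon\le\varepsilon_N$.

(b) If $F'(1)>0$, there is a connected graph on which, for every sufficiently small $\varepsilon>0$, a nonempty open set of initial conditions never reaches synchrony.

Thus (\ref{cpda}) becomes an exact criterion in this class when one adds that $f/\bar\varepsilon$ vanishes at the threshold. Examples are $F=2\phi-\phi^2$, which is the driving rate $f=2\sqrt{1-E}$ with a constant response, and $F=\sin(\pi\phi/2)$.

It is convenient to describe a unit by its \emph{lag} $x=1-\phi$. A pulse received at $x\le\eta$ makes the unit fire, and we call this a \emph{capture}. A pulse received at $x>\eta$ reduces the lag by $g(x)$, and we call this a \emph{pull}. With $\Psi(x)=1-F(1-x)$ we have
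\begin{equation}
\Psi(\eta)=\varepsilon,\qquad
\Psi(x)-\Psi\bigl(x-g(x)\bigr)=\varepsilon .
\label{pull}
\end{equation}
The function $g$ is continuous on $[\eta,1)$ and $C^1$ on $(\eta,1)$, and by concavity
\begin{equation}
g(\eta)=\eta,\qquad g>0,\qquad g'<0 .
\label{basic}
\end{equation}
Our second result holds for any $g$ with these properties. It needs neither analyticity nor a vanishing slope.

\emph{Theorem 2.} Given $N$, $p>0$ and $P\ge1$, there is a constant $K$ with the following property. If for some $\lambda\ge\eta$ and some $\rho$ with $K\lambda\le\rho\le1/2$,
\begin{align}
-g'(x)&\ge p\,g(x)/x, && \lambda<x\le\rho, \label{A}\\
-g'(x)&\le (P/\lambda)\,g(\min\{x,\rho\}), && \eta<x<1, \label{B}
\end{align}
then every connected graph with $N$ sites synchronizes.

Theorems 1(a) and 2 have a common proof. Under (\ref{A}), a pulse from a neighbor slightly ahead is much stronger than all the others. Clusters then tear only when they meet, and they heal before the rest of the system has moved appreciably. Between meetings they are rigid, and a version of the MS argument applies.

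Let us first check (\ref{A}) in the setting of Theorem 1(a). There $\Psi(x)=c\,x^q[1+O(x)]$ with $c>0$ and an integer $q\ge2$. We fix $\rho\le1/2$, depending only on $F$, such that $x\Psi''/\Psi'\ge1/2$ on $(0,\rho]$ and
\begin{equation}
\tfrac12 c|x|^q\le|\Psi(x)|\le2c|x|^q
\quad\text{for complex } |x|\le\rho .
\label{power}
\end{equation}
Differentiating (\ref{pull}) gives, for $\eta<x\le\rho$,
\[
1-g'=\frac{\Psi'(x)}{\Psi'(x-g)}
\ge\Bigl(\frac{x}{x-g}\Bigr)^{1/2}\ge1+\frac{g}{2x}.
\]
So (\ref{A}) holds with $p=1/2$ and $\lambda=\eta$, and $\rho/\lambda\to\infty$ as $\varepsilon\to0$. In both theorems we may therefore assume (\ref{basic}), (\ref{A}) and $\rho\ge K\lambda$, with $K$ to be specified.

We work in a rotating frame. The \emph{position} of site $i$ is $\theta_i=\phi_i-t$ modulo 1, lifted to a nondecreasing real function of time. It changes only when $i$ receives a pulse, and $i$ fires exactly when $\theta_i+t$ is an integer. A pulse from $j$ finds $i$ at the lag $x=\theta_j-\theta_i-m$, with $m$ an integer, and produces one of the two \emph{moves}
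\begin{equation}
\theta_i\to\theta_i+g(x)\ \ \text{(pull)},\qquad
\theta_i\to\theta_i+x\ \ \text{(capture)}.
\label{moves}
\end{equation}
A finite list of moves, with prescribed sites, integers and types, defines a $C^1$ map on the open set where all its pulls have $\eta<x<1$. We call such a map a \emph{branch}. There are countably many branches. A branch is \emph{regular} at a point if, in a neighborhood of that point, the preimage of every null set is null. A surjective derivative implies regularity. This property must be checked, because captures destroy information. In networks with delay they allow unstable orbits to attract sets of positive measure \cite{TWG}.

Next we describe the rigid clusters. In a \emph{cluster state} the sites are partitioned into connected \emph{blocks} such that:
(i) all the sites of a block $A$ last fired at the same time $\ell_A$;
(ii) adjacent blocks last fired at different times;
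(iii) since its last firing, each site has received exactly one pulse from each neighbor that fired later, and no other pulse.
Such a state is determined by the vector $\ell=(\ell_A)$. To recover it, we put the sites of each block at the block position $-\ell_A$ and \emph{replay}, in chronological order, the at most $N^2$ pulls in (iii).

Let $r=(1+N^{1/p})\lambda$. We will choose $K$ so that $r\le\rho$. By (\ref{A}), $x^pg(x)$ does not increase on $[\lambda,\rho]$, and hence
\begin{equation}
r-\eta>\eta,\qquad g(r-\eta)\le\eta/N .
\label{r}
\end{equation}
A cluster state is \emph{separated} if $r\le|\ell_A-\ell_B|\le1-r$ for all adjacent blocks.

\emph{Lemma 1.} From a separated cluster state with $k\ge2$ blocks, the system passes through cluster states with the same blocks until, if ever, two adjacent blocks have $|\ell_A-\ell_B|<r$. Each step changes $\ell$ by a regular branch. The vectors $\ell$ for which this process never ends form a null set in $\mathbb R^k$.

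To prove it, consider a site of a block $A$. Its pulses since $\ell_A$ came at times in $[\ell_A+r,\ell_A+1-r]$, at most one from each neighbor. By (\ref{r}) and induction on these pulses, each came at a lag of at least $r-\eta$ and was a pull of size at most $\eta/N$. Their total is thus below $\eta$, and the site is due to reach the threshold at a time
\[
\Phi_i(\ell)\in[\ell_A+1-\eta,\ \ell_A+1].
\]
Suppose that the next avalanche starts in $A$. Since $r>\eta$, every adjacent block $B$ has $\ell_B>\ell_A$. All the lags in $A$ are then at most $\eta$, so the connected block $A$ fires as a whole. The sites of $B$ have had no pulse from $A$ since $\ell_B$, and they receive the new ones no later than $\ell_B+1-r$. The same induction shows that none of them is captured. We obtain a cluster state in which $\ell_A$ is replaced by $\Phi_A=\min_{i\in A}\Phi_i$. Nonadjacent blocks that fire at the same instant are updated one after the other. Since $r-\eta\le\Phi_A-\ell_B\le1-r$, separation can be lost only in the stated way.

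The minimum is attained at a site that has received a pulse. For such a site, $\partial\Phi_i/\partial\ell_A$ is a nonempty product of factors $1-g'(x)\ge1+b$, where $b>0$ is the minimum of $-g'$ on $[r-\eta,1-r]$. The update is therefore given by a branch with invertible derivative. Moreover, with the other times fixed, $\Phi_A$ increases with $\ell_A$ at a slope of at least $1+b$.

Now we adapt the volume argument of \cite{MS}. Let $D$ be the set of separated vectors modulo a common shift. It is compact because the graph is connected. Each update is injective and, by Fubini's theorem, multiplies measure on this quotient by at least $1+b$. If separation is never lost, adjacent blocks fire alternately. The vector of firing times is then advanced by one period by updating each block once, always in the order of the initial $\ell_A$. Fix this order, and let $\Gamma\subset D$ be the compact set on which the resulting map can be iterated forever with all intermediate vectors in $D$. The map sends $\Gamma$ into itself and multiplies its measure by at least $(1+b)^k$. Hence $\Gamma$ is null, and Lemma 1 follows.

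The essential point is what happens when clusters meet. Several of them may meet at once, and they may tear repeatedly.

\emph{Lemma 2.} Let the state at time $t_0$ be a cluster state. Alternatively, let it be arbitrary, with each site regarded as a block at its current position and nothing to replay. Then at a later time the system is in a separated cluster state whose blocks are unions of the old ones. Any two adjacent old blocks with positions closer than $r$ modulo 1 have been joined. The new block positions are obtained from the old ones by a branch that is regular at the given point.

We begin by finding a gap in the length scales. Let $\Lambda(s)$ be an increasing function, to be fixed below, which is so large that
\[
\omega(s)\equiv18N^3\,[2/\Lambda(s)]^p\le1 .
\]
For a length $S$ write $s=S/\lambda$ and $R=S\Lambda(s)$. We gather the blocks into connected \emph{groups} $Q$, each with its block positions in an arc $[a_Q,a_Q+S]$, and we put $J_Q=[a_Q,a_Q+2S]$. Initially $S=r$ and each block is a group. Whenever two adjacent groups have arcs $J_Q$ at a distance less than $R$ on the circle, we merge them and replace $S$ by $4S+R$ for all groups. This stops after at most $N-1$ mergers. We define
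\begin{equation}
s_0=1+N^{1/p},\quad s_{j+1}=s_j[4+\Lambda(s_j)],\quad K=s_N .
\label{K}
\end{equation}
The final values then satisfy $4S+R\le\rho\le1/2$, and the arcs $J_Q$ of adjacent groups are at least $R$ apart. Adjacent blocks closer than $r$ lie in the same group. The groups will be the new blocks.

We choose lifts with $\theta_i\in[a_Q,a_Q+S]$ before the replay. We follow the replay and then the evolution up to the time $t_0+3L$, where
\[
L=2NS/g(2S)\ge4 .
\]
As long as every position stays in its arc $J_Q$, the moves are of two kinds. A \emph{short} move comes from a site $j$ of the same group with $\theta_j\ge\theta_i$. Its lag is $\theta_j-\theta_i\le2S$, and it leaves $\theta_i\le\theta_j$. Every other move is \emph{long}. It has a lag of at least $R$ and is a pull of size at most $g(R)$. The firings of a site are at least $1-2S>1/2$ apart, so the number $n$ of moves, including the replay, obeys
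\begin{equation}
n\le N^2(6L+2)\le\frac{18N^3S}{g(2S)},\qquad
n\,g(R)\le\omega S .
\label{count}
\end{equation}
The second bound follows from $g(R)/g(2S)\le(2S/R)^p$. Only long moves can raise the largest position in a group, and together they raise it by at most $\omega S\le S$. Consequently no position leaves its arc during the whole interval.

A group thus fires in \emph{rounds}. For each integer $m$ such that the time window $m-J_Q$ lies in the interval, each site of $Q$ fires exactly once in that window. Call the round \emph{bad} if these firings are not all simultaneous. In a bad round, connectedness provides a site $i$ that fires at the latest time and has a neighbor in $Q$ that fired earlier. The pulse from that neighbor was a short pull, so it advanced $i$ by at least $g(2S)$. Since $i$ fires last, no site of $Q$ ends the round behind the position at which $i$ fires. A bad round therefore raises the smallest position in $Q$ by at least $g(2S)$. This shrinking-arc estimate is akin to those used for other response curves in \cite{NWD,PC}.

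It follows that there are at most $L$ bad rounds in all the groups together. Take $\lfloor2L\rfloor+1$ consecutive unit intervals starting at $t_0+1$. They end before $t_0+3L-1$, and each window meets at most two of them, so one of them meets no bad round. At the end of that interval, every group has last fired as a whole. The windows of adjacent groups alternate and are at least $R\ge r$ apart, which gives (ii), (iii) and separation. This proves all of Lemma 2 except regularity.

For regularity, we shift the old positions of all the blocks in $Q$ by $\sigma_Q$ and keep the list of moves fixed. Choose one site in each group, and let $v_Q(\sigma)$ be $\sigma_Q$ plus the sum of the moves of that site up to its last firing. Up to a constant, $v_Q$ is the new block position. We must control the square matrix $\partial v/\partial\sigma$.

Suppose first that (\ref{B}) holds. Fix $Q$, let $\xi_i=\partial\theta_i/\partial\sigma_Q$, and let $\zeta$ be the largest deviation of $\xi$ from the indicator function of $Q$. Initially $\zeta=0$. A capture copies $\xi_j$ to a site of the same group and does not increase $\zeta$. A pull gives
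\[
\xi_i\to\xi_i+\beta(\xi_i-\xi_j),\qquad\beta=-g'(x).
\]
It multiplies $\zeta$ by at most $1+2\beta$, and adds at most $\beta$ if it connects different groups. By (\ref{B}), a short pull has $\beta$ at most $P/\lambda$ times its size, and these sizes sum to at most $2NS$. A long pull has $\beta\le Pg(R)/\lambda$, and by (\ref{count}) these values sum to at most $P\omega s$. Hence
\begin{equation}
\zeta\le P\,\omega(s)\,s\,e^{6NPs}.
\label{zeta}
\end{equation}
We choose $\Lambda$, depending only on $N$, $p$ and $P$, so that the right-hand side is less than $1/N$ for all $s\ge1$. All the entries of $\partial v/\partial\sigma$ are then within $1/N$ of those of the identity. The matrix is invertible and the branch is regular.

In the setting of Theorem 1(a) this estimate is not available, because $g'$ is unbounded as $x\to\eta$. We use analyticity instead. Since $\Psi'(x)/x^{q-1}$ is analytic and positive on $[0,1]$, there is $0<\kappa<1$ such that
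\begin{equation}
\mathrm{Re}\,\Psi'(x)\ge\tfrac12\Psi'(x_0)
\quad\text{if } |x-x_0|\le\kappa x_0,\ 0<x_0\le1 .
\label{disc}
\end{equation}
Convexity of $\Psi$ gives $g(2S)\ge\Psi(\eta)/\Psi'(2S)$. By (\ref{count}) we then have $n\le C_0s^q$, with $C_0$ depending only on $F$ and $N$. We choose
\[
\Lambda(s)\ge8^{C_0s^q+2}/\kappa ,
\]
and put $M=8^{n+1}S$, so that $8M\le\kappa R$.

Regard the shifts $\sigma_Q$ and the sizes $w_1,\dots,w_n$ of the moves as complex variables in the open set
\[
\Omega=\{\,|\sigma_Q|<3M,\ \ |w_l|<8^lS\,\},
\]
which contains the actual trajectory. The lag $x_l$ of the $l$th move is an affine function of $\sigma$ and of the earlier sizes. The moves impose the holomorphic equations $w_l=x_l$ for a capture, and $\Psi(x_l)-\Psi(x_l-w_l)=\varepsilon$ for a pull. We claim that every solution in $\Omega$ satisfies
\begin{equation}
|w_l|\le\tfrac67\,8^lS .
\label{inside}
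\end{equation}
For a short move, $x_l$ does not involve $\sigma$, and $|x_l|\le S+\sum_{l'<l}8^{l'}S$. Both $|x_l|$ and $|x_l-w_l|$ are at most $S+M\le\rho$. For a pull, (\ref{power}) then gives $|x_l-w_l|\le2(|x_l|+\eta)$. So for either type of move $|w_l|\le3(|x_l|+\eta)$, and summing the geometric series yields (\ref{inside}). For a long move with actual lag $x_0\ge R$, both $x_l$ and $x_l-w_l$ are within $7M+4S\le\kappa x_0$ of $x_0$. Then (\ref{disc}) gives $\varepsilon\ge|w_l|\Psi'(\eta)/2$. Since $\varepsilon\le\eta\Psi'(\eta)$, we get $|w_l|\le2\eta$, and (\ref{inside}) holds again.

Now prescribe values of the $v_Q$ with $|v_Q|\le M$. This covers all values near the actual ones, which lie in $[0,2S]$. Since $\sum_l|w_l|\le M$, the solutions with these values have $|\sigma_Q|\le2M$. Together with (\ref{inside}), this shows that they form a compact subset of $\Omega$. A compact set defined by finitely many holomorphic equations in an open subset of a complex vector space is finite \cite{GR}. The holomorphic map $v(\sigma)$ thus has finite level sets near $\sigma=0$. Its Jacobian determinant cannot vanish identically there, since otherwise the rank theorem, applied at a point of maximal rank, would give a curve in a level set. This determinant is a real analytic function of the old block positions, so it vanishes only on a null set near the given point. The branch is a submersion off that set and is therefore regular. Lemma 2 is proved.

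We can now finish the proofs of Theorems 1(a) and 2. Starting from arbitrary phases, apply Lemma 2, and then Lemmas 1 and 2 in alternation. Every further use of Lemma 2 lowers the number of blocks, and a cluster state with a single block is synchronized. A trajectory that never synchronizes must therefore reach one of the null sets of Lemma 1. Its initial condition is carried there by a finite composition of branches, each regular at the point visited. The regular points of a branch are covered by countably many neighborhoods on which preimages of null sets are null. Hence, for each of the countably many compositions, such initial conditions form a null set. This completes the proof, with $\varepsilon_N=\Psi(\rho/K)$ in Theorem 1(a).

Theorem 2 covers some of the models simulated in \cite{CPDA}. For Peskin's model \cite{Peskin} with leak $\gamma$ and a constant response,
\[
\Psi(x)=\frac{e^{\gamma x}-1}{e^\gamma-1},\qquad -g'=e^{\gamma g}-1 .
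\]
If $\gamma\eta\le1$, then $\gamma g\le-g'\le2\gamma g$. We may take $\lambda=1/\gamma$, $\rho=1/2$, $p=1$ and $P=2$. Every connected graph with $N$ sites thus synchronizes whenever
\begin{equation}
\gamma\ge2K,\qquad 0<\varepsilon\le\frac{e-1}{e^\gamma-1}.
\label{peskin}
\end{equation}

A second example is a constant drive with $\bar\varepsilon\propto E^\alpha$, $\alpha>1$, for which no charging curve exists. A pulse takes $\phi$ to $h(\phi)$, where $h'=(h/\phi)^\alpha$ increases with $\phi$. If $\alpha\eta\le1/2$, then $\alpha g\le-g'\le4\alpha g$ for $x\le1/2$. Theorem 2 applies for large $\alpha$, with $\lambda=1/\alpha$, $\rho=1/2$, $p=1$ and $P=4$.

One may also prescribe the phase advance directly as $\varepsilon Z(\phi)$, cut off at the threshold. Suppose that $Z$ is $C^1$ on $[0,1)$, that $Z,Z'>0$ on $(0,1)$, and that $p\le(1-\phi)Z'/Z\le P$ for $\phi\ge1-\rho$. Then (\ref{A}) and (\ref{B}) hold with $\lambda=\eta$ once $\varepsilon$ is small. A power-law divergence of $Z$, with any positive exponent, thus synchronizes each connected graph at weak enough coupling.

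We turn to the behavior when $F'(1)>0$, and prove Theorem 1(b). The graph consists of three cliques $A$, $B$ and $C$. Every site of $C$ is joined to all the other sites, and there are no edges between $A$ and $B$. Let $|A|=|B|=W|C|$, with a rational $W>1$ to be chosen. Sites of one clique that have equal phases keep them equal, so at first we treat each clique as one oscillator. Put
\[
z(x)=\Psi'(0)/\Psi'(x),\qquad \tau=|C|\,\varepsilon/\Psi'(0).
\]
The function $z$ is positive and strictly decreasing on $[0,1]$, with $z(0)=1$. A firing of $C$ captures a neighbor whose lag is at most $\eta_C=\tau+O(\varepsilon^2)$, and otherwise advances it by $\tau z(x)+O(\varepsilon^2)$. A firing of $A$ or $B$ acts on $C$ in the same way, with $\tau$ replaced by $\tau W$. The exact advances decrease with $x$.

Let $u$ be the lag of $A$ behind $C$, and $y$ that of $C$ behind $B$. When the three cliques fire separately, the equations obtained to first order in $\tau$ are
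\begin{equation}
\begin{gathered}
\dot u=V-z(u),\qquad \dot y=z(1-y)-V,\\
V=W[z(y)+z(1-u)].
\end{gathered}
\label{ode}
\end{equation}
We write $W=1/z(y_0)$ with $0<y_0<1$, and start from $(u,y)=(0,y_0)$. Along this solution $V\ge1$, so $\dot u\ge0$ and $\dot y\le z(1-y_0)-1<0$. Also $\dot u+\dot y=z(1-y)-z(u)\le0$ while $u+y\le1$, so that $u+y\le y_0$. Thus $y$ reaches zero transversally, at a value $u=\delta\le y_0$ that depends continuously on $y_0$. From $-du/dy\ge1-1/V$ we get
\[
\delta\ge\int_0^{y_0}\Bigl[1-\frac{z(y_0)}{z(y)}\Bigr]dy ,
\]
and the right-hand side is positive and increases with $y_0$. The quantity $Wz(1-\delta)=z(1-\delta)/z(y_0)$ is therefore less than 1 for $y_0<1/2$ and greater than 1 for $y_0$ near 1. Taking $y_0$ slightly below the first value at which it equals 1, we find a rational $W$ with
\[
z(\delta)<Wz(1-\delta)<1 .
\]
Fix a closed interval $I\subset(y_0,1)$, with $1-\delta$ in its interior, on which $z(1-y)<Wz(y)<1$. By monotonicity the first inequality also holds for all smaller $y$.

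Suppose that $A$ and $C$ have just fired together and that the phase of $B$ lies in $I$. We show that, for small $\varepsilon$, this situation recurs with $A$ and $B$ exchanged. Let $y_n$ be the due time of $C$ minus that of $B$, just before the first of them fires in the $n$th period. As long as $C$ captures $A$ at each firing,
\[
y_{n+1}-y_n=\tau[z(1-y_n)-Wz(y_n)]+O(\varepsilon^2),
\]
so $y_n$ decreases by at least a fixed multiple of $\tau$ per period. When $C$ fires, the lag of $A$ equals the advance that $C$ received from $B$, namely $\tau Wz(y_n)+O(\varepsilon^2)$. This advance increases with $n$, and first exceeds $\eta_C$ at $y_n=y_0+o(1)$. The cluster then tears.

While $y_n$ keeps decreasing, the lag of $A$ at each firing of $C$ is at least that advance, so $A$ is not captured again. The delay $u_n$ of $A$ and the variable $y_n$ now follow an Euler scheme for (\ref{ode}), with step $\tau$ and local error $O(\varepsilon^2)$. By Gronwall's inequality they stay within $o(1)$ of the solution above. In particular, $y_n$ does keep decreasing and $u_n+y_n$ stays away from 1. No capture occurs until $y_n$ first falls to the capture range of $B$ or below, and then $u_n=\delta+o(1)$.

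At that step $y_n$ can be negative only because of the last pulses from $A$. Hence
\[
y_n>-\tau Wz(1-\delta)+o(\varepsilon)>-\eta_C .
\]
If $y_n\ge0$, then $B$ captures $C$, and if $y_n<0$, then $C$ captures $B$. In either case they fire together and leave $A$ with the phase $1-\delta+o(1)\in I$. All the estimates are uniform over $I$, so the cycle repeats forever and the three cliques never fire at once.

Finally, take such a state with the phase of $B$ in the middle of $I$, let it run for a short time, and perturb the $N$ phases independently by much less than $\varepsilon$. Each clique is reunited at its first firing, and $C$ still captures $A$ because $Wz<1$ on $I$. An open set of initial conditions thus enters the cycle, which proves Theorem 1(b).

The two parts of Theorem 1 differ in the distance at which clusters tear. If $F'(1)>0$, the ratio $g(x)/\eta$ tends to the fixed profile $z(x)$. Tearing can then occur at a finite fraction of the cycle, however weak the coupling is. If $F'(1)=0$, it is confined to distances of order $\eta$, and the cycle has room for the gap in scales that Lemma 2 needs.

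The results have clear limits. The constants obtained from (\ref{K}) are explicit but grow extremely fast with $N$, and we make no claim of uniformity in the lattice size. In particular they do not reach the parameters simulated in \cite{CPDA}. Nor does Theorem 1(b) contradict those simulations, since its graph is not a square lattice.

In summary, for analytic concave charging curves, weak coupling synchronizes every finite connected graph if and only if the slope vanishes at the threshold. The positive statement covers lattices of any dimension, with open or periodic boundaries, and does not require clusters to stay together. For Peskin oscillators the order of the choices matters: each graph synchronizes at weak coupling when the leak is large enough, while no fixed leak works for all graphs.

\begin{thebibliography}{99}

\bibitem{Peskin}
C.~S. Peskin, \emph{Mathematical Aspects of Heart Physiology} (Courant Institute, New York, 1975).

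\bibitem{MS}
R.~E. Mirollo and S.~H. Strogatz, SIAM J. Appl. Math. \textbf{50}, 1645 (1990).

\bibitem{FF}
H.~J.~S. Feder and J. Feder, Phys. Rev. Lett. \textbf{66}, 2669 (1991).

\bibitem{CPDA}
A. Corral, C.~J. P\'erez, A. D\'{\i}az-Guilera, and A. Arenas, Phys. Rev. Lett. \textbf{75}, 3697 (1995).

\bibitem{VC}
J.~M.~G. Vilar and A. Corral, arXiv:cond-mat/9807403.

\bibitem{NWD}
F. N\'u\~nez, Y. Wang, and F.~J. Doyle III, IEEE Trans. Autom. Control \textbf{60}, 1710 (2015).

\bibitem{PC}
A.~V. Proskurnikov and M. Cao, arXiv:1510.02338.

\bibitem{GW}
H. Gao and Y. Wang, arXiv:1903.01651.

\bibitem{Lyu}
H. Lyu, arXiv:1604.08381.

\bibitem{KKBT}
J. Klinglmayr, C. Kirst, C. Bettstetter, and M. Timme, New J. Phys. \textbf{14}, 073031 (2012).

\bibitem{MT}
E. Mallada and A. Tang, arXiv:1303.7248, and references therein.

\bibitem{TWG}
M. Timme, F. Wolf, and T. Geisel, Phys. Rev. Lett. \textbf{89}, 154105 (2002).

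\bibitem{GR}
R.~C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables} (Prentice-Hall, Englewood Cliffs, 1965).

\end{thebibliography}

\end{document}
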